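\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\B}{\mathbb B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\RG}{R\Gamma}
\newcommand{\pD}{{}^pD}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IC}{\operatorname{IC}}

\begin{document}
\title[Varieties of Witt Vector Lattices]{The $\varphi$-Rationality of the Varieties of Witt Vector Lattices}
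\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14M15, 13A35, 14G45}
\keywords{Witt Vectors, Lattice Varieties, Perverse Sheaves, $F$-Nilpotence}

\begin{abstract}
We recall the conjecture of Cass and Louren\c co that Witt vector Schubert varieties are $\varphi$-rational. We construct a space of bases over a period ring which serves as a transversal slice, and we show that its compactly supported mod $p$ cohomology is left exact on perverse sheaves. We then stratify this space and bound its cohomology. It follows that the conjecture holds for the varieties of lattices of any rank and colength, over every $p$-adic field and for every $p$. For an arbitrary spherical Schubert variety of $\GL_n$ we obtain a numerical condition on the locus where it could fail. We end by exhibiting the cohomology classes which keep us from proving the conjecture in general.
\end{abstract}
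\maketitle
\tableofcontents

\section{Introduction}

In \cite{Ha}, Haboush made the lattices of a fixed colength in a free module over the Witt vectors into the points of a projective variety. Zhu \cite{Zh} and Bhatt and Scholze \cite{BS} later assembled perfect schemes of such lattices into the Witt vector affine Grassmannian. Let $F$ be a finite extension of $\mathbb Q_p$ with uniformizer $\pi$, and let $k$ be an algebraic closure of its residue field. For a perfect $k$-algebra $R$, write $W(R)$ for the ring of $\mathcal O_F$-Witt vectors. Its elements are the sums $\sum_{i\ge0}[x_i]\pi^i$, and we call $x_i$ the $i$th \emph{digit}. Put $\breve F=W(k)[1/\pi]$. The \emph{lattice variety} $\mathbb L_N$ is the perfect projective scheme of submodules of colength $N$ in $W(k)^n$. Translates of these varieties exhaust the affine Grassmannian of $\GL_n$.

A perfect variety is \emph{$\varphi$-rational} if, at each point, its local cohomology vanishes below the top degree and is a simple Frobenius module in the top degree. For a model of finite type this is the property called $F$-nilpotence. It holds exactly when the shifted constant sheaf $\Fp[\dim]$ is perverse and simple \cite{BBLSZ}, \cite[Theorem 1.1]{CL}. Cass and Louren\c co conjecture that all Witt vector Schubert varieties are $\varphi$-rational \cite[Conjecture 1.3]{CL}.

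Over a function field the corresponding statement is known, and it underlies the mod $p$ geometric Satake equivalence of Cass \cite{Ca}. The proof there rests on Frobenius splitting. In mixed characteristic, Cass and Louren\c co prove their conjecture when the parahoric group acts on the Schubert variety through its reduction modulo $p$ \cite[Theorem 1.4]{CL}. For $\mathbb L_N$ this asks that $N$ be at most the ramification index of $F$, so that only a ring of characteristic $p$ is involved.

This paper proves that $\mathbb L_N$ is $\varphi$-rational for all $n$, $N$, $p$ and $F$ (Theorem \ref{main}). This is a consequence of a condition, valid for every spherical Schubert variety of $\GL_n$, on the components of the locus which is not $\varphi$-rational (Theorem \ref{crit}). When $F/\mathbb Q_p$ is unramified, the condition also shows that this locus has codimension at least $2p$. We do not prove the whole conjecture, even for $\GL_n$, and Section \ref{S:comp} says what is missing.

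The proof uses no model of finite type. As in \cite{HS} and \cite{Zh}, we study a lattice through the matrices whose columns are its bases. In Section \ref{S:bases} we let the entries be functions on the curve of Fargues and Fontaine, and we prescribe the number of zeros of each leading minor. The resulting space $V$ is an analogue of the slices of \cite{BFN}, and it has the cohomology of an analogue of the open Zastava space of \cite{FM}. In Section \ref{S:depth} we show that $\RG_c(V,-)$ is left exact on perverse sheaves. In Section \ref{S:strata} we show, by the recursion of Gindikin and Karpelevich, that for a lattice variety the constant sheaf has no cohomology in the lowest permitted degree. These two facts are combined in Section \ref{S:main}. An appendix contains what we use about cohomology with $p$-torsion coefficients.

\section{Lattice Varieties}\label{S:lat}

All $k$-schemes are perfect, and all complexes of sheaves have coefficients in $\Fp$. Let $G=\GL_n$, let $B$ be the upper triangular group, and let $U^+$ and $U^-$ be the upper and lower unipotent groups. Write $LG$ for the loop group, $G_0$ for the group scheme $R\mapsto G(W(R))$, and $G_M$ for its congruence subgroup of level $M$. Write $\Delta_j(g)$ for the upper left $j\times j$ minor of a matrix $g$.

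A \emph{coweight} is a sequence of integers $0\le\mu_1\le\dots\le\mu_n$. Requiring $\mu_1\geq 0$ costs nothing, since we may multiply by a power of $\pi$. Put $|\mu|_j=\mu_1+\dots+\mu_j$. The Schubert variety $X_\mu\subset LG/G_0$ consists of the lattices $gW^n$ such that all $j\times j$ minors of $g$ are divisible by $\pi^{|\mu|_j}$ for every $j$, and $\det g$ has valuation $|\mu|_n$. It is the closure of the $G_0$-orbit of $\pi^\mu$, and its dimension is $d_\mu=\sum_{i<j}(\mu_j-\mu_i)$. For $\mu=(0,\dots,0,N)$ it is $\mathbb L_N$.

We have $X_\lambda\subset X_\mu$ exactly when $|\lambda|_n=|\mu|_n$ and the integers
\begin{equation}\label{beta}
\beta_j=|\lambda|_j-|\mu|_j,\qquad 1\le j\le n-1,
\end{equation}
are nonnegative. Then $d_\mu-d_\lambda=2|\beta|$, where $|\beta|=\sum\beta_j$. By a \emph{root} we mean the indicator vector $\gamma\in\mathbb Z^{n-1}$ of a nonempty interval. It is \emph{simple} if $|\gamma|=1$.

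We use Gabber's perverse $t$-structure \cite{Ga}, \cite[\S2]{Ca} on schemes perfectly of finite type. It has the following properties.
\begin{enumerate}
\item[(P1)] Pullback along a smooth map of relative dimension $e$ carries $\pD^{\ge a}$ into $\pD^{\ge a+e}$ and commutes with intermediate extension, up to this shift.
\item[(P2)] If $j$ is an affine open immersion, then $j_!$ is $t$-exact on constructible complexes \cite[Theorem 1.1]{BBLSZ}.
\item[(P3)] If $\cF\in\pD^{\ge a}(Y)$ and $Z\subset Y$ is closed, then $\RG_Z(Y,\cF)\in D^{\ge a-\dim Z}$.
\end{enumerate}
Define $\cK_\mu$ by the triangle
\begin{equation}\label{tri}
\cK_\mu\longrightarrow\Fp[d_\mu]\longrightarrow\IC_\mu
\end{equation}
on $X_\mu$. By (P1) this is a triangle of $G_0$-equivariant complexes. The middle term lies in $\pD^{\le0}$, and its ${}^pH^0$ surjects onto the simple object $\IC_\mu$. Hence $\cK_\mu\in\pD^{\le0}$. By \cite[Theorem 1.1]{CL}, the complement of the support of $\cK_\mu$ is the largest $\varphi$-rational open subscheme of $X_\mu$.

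For $\nu\in\mathbb Z^n$, let $Y_\nu$ be the scheme of cosets $U^-(W)x$, where $x$ is lower triangular with diagonal $\pi^\nu$ and $xW^n\in X_\mu$. The next lemma is known \cite{CP,CX}. We include the proof for $\GL_n$.

\begin{lemma}\label{semi}
The scheme $Y_\mu$ is a point, and $\RG_c(Y_\nu,\Fp)=0$ for $\nu\ne\mu$.
\end{lemma}

\begin{proof}
Transposition identifies $Y_\nu$ with the intersection of $X_\mu$ and the semi-infinite orbit $S_\nu=LU^+\pi^\nu G_0/G_0$. Write $\mu$ as a sum of minuscule coweights, and let $f:\widetilde X\to X_\mu$ be the corresponding scheme of chains of lattices. Then $Rf_*\mathcal O=\mathcal O$ by \cite[\S7]{BS}, and so $Rf_*\Fp=\Fp$. Stratify $f^{-1}(S_\nu)$ by the semi-infinite orbits containing the members of the chain. Each stratum is an iterated bundle of Schubert cells of ordinary Grassmannians. Since $\RG_c(\mathbb A^e,\Fp)=0$ for $e>0$, a stratum contributes only if all of these cells are points. This forces $\nu=\mu$, and for $\nu=\mu$ there is no other stratum.
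\end{proof}

\section{Bases with Distinguished Minors}\label{S:bases}

Let $K$ be the completed perfection of $k((s))$. The words \emph{space}, \emph{compact} and \emph{proper} refer to v-sheaves over $K$, as explained in the appendix, and \emph{locally} refers to the v-topology. For a perfectoid $K$-algebra $R$ put
\[
\B^+=W(R^\circ),\qquad \B=\B^+[1/[s]],\qquad \fm=\bigcup_{\epsilon>0}[s^\epsilon]\B^+ .
\]
Then $\B\subset W(R)$ and $\B/\pi^e=W(R)/\pi^e$. An element of $\B^+$ is \emph{distinguished of degree $e$} if its digits $0,\dots,e-1$ are topologically nilpotent and its $e$th digit is a unit of $R^\circ$.

\begin{lemma}\label{reg}
Let $A$ be distinguished of degree $e$.
\begin{enumerate}
\item $\B\cap\B^+[1/A]=\B^+$ and $\B\cap\fm[1/A]=\fm$.
\item $\pi^e\in\fm+A\B^+$. For each $x\in\B$ we have $\pi^Mx\in\fm+A\B$ when $M$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\epsilon$, the element $A$ is a unit multiple of $\pi^e$ modulo $[s^\epsilon]$. Since $\pi$ is a nonzerodivisor modulo $[s^\epsilon]$, the element $A$ is a nonzerodivisor modulo every power of $[s^\epsilon]$. This gives (1). The same congruence gives $\pi^{eM}\in[s^{\epsilon M}]\B^++A\B^+$ for all $M$, which is (2).
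\end{proof}

Let $\Div^e$ be the space of ideals generated by distinguished elements of degree $e$. We call them divisors and identify them with their generators. Put $\Y=\Div^1$. A point $\xi$ of $\Y$ gives an untilt $R^\sharp=\B/\xi$, and $\Y=\Spd W(k)\times_k\Spd K$. The product map $\Y^e\to\Div^e$ is proper and surjective, and its geometric fibers are the orderings of the points of a divisor \cite[Ch.~2]{FF}, \cite[\S VI.1]{FS}.

Two remarks follow by ordering the points of a divisor and passing to the untilts. First, it is a closed condition that a divisor divide a given element of $\B$. Second, finitely many elements of $\B$, one of them distinguished, generate the unit ideal if they have no common zero over any geometric point.

A \emph{line at $\xi$} will mean a torsor under an invertible $\B/\xi$-module. Locally it is the affine line over the untilt.

\begin{definition}
Let $\mu$ be a coweight and let $e_1,\dots,e_n$ be nonnegative integers with $e_n=|\mu|_n$. Consider the matrices $g\in M_n(\B)$ such that, for each $j$, all $j\times j$ minors are divisible by $\pi^{|\mu|_j}$ and $\Delta_j(g)$ is a unit times a distinguished element of degree $e_j$. Let $V(\mu,e)$ be the sheaf of their double cosets $U^-(\B)\,g\,B(\B)$.

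For $X_\lambda\subset X_\mu$, write $V$ for $V(\mu,e)$ with $e_j=|\lambda|_j$. For $\beta\in\mathbb N^{n-1}$, write $Z_n(\beta)$ for $V(0,(\beta,0))$.
\end{definition}

We may always multiply $g$ on the right by a diagonal matrix so that the $\Delta_j(g)$ are themselves distinguished. We then call $g$ \emph{normalized} and put $Q=\prod_j\Delta_j(g)$. There is a unique Gauss decomposition
\[
g=u^-tu^+,\qquad t=\operatorname{diag}(\Delta_j/\Delta_{j-1}),
\]
with $u^\pm\in U^\pm(\B[1/Q])$. Each off-diagonal entry of $u^\pm$ is a nonprincipal minor divided by some $\Delta_j$. Uniqueness shows that $U^-(\B)\times B(\B)$ acts freely.

Let $N^\pm\subset U^\pm(\B[1/Q])$ be the group of matrices whose $(i,j)$ entry lies in $Q^{-|i-j|}\B$. Filter it by the distance from the diagonal. This presents $U^-(\B)\backslash N^-$ and $N^+/U^+(\B)$ as towers of torsors under modules $Q^{-a}\B/\B$. After ordering the points of $Q$, they become towers of lines. Locally on $\prod_j\Div^{e_j}$ we may choose the generators $\Delta_j$, and then $V(\mu,e)$ is cut out of the product of the two towers by divisibility conditions on $u^-tu^+$. These are closed conditions, so $V(\mu,e)$ is locally compact.

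The inclusion $\B\subset W(R)$ gives a point $gW(R)^n$ of $X_\mu$. Hence every $G_0$-equivariant complex on $X_\mu$ pulls back to $V$.

\begin{lemma}\label{point}
If $V$ meets the orbit of $\pi^{\lambda'}$, then $X_\lambda\subset X_{\lambda'}$. The inverse image of $X_\lambda$ in $V$ is the single point $\Spd K$ given by $g=\pi^\lambda$.
\end{lemma}

\begin{proof}
On the orbit of $\pi^{\lambda'}$ the minor $\Delta_j(g)$ is divisible by $\pi^{|\lambda'|_j}$, so $|\lambda'|_j\le|\lambda|_j$. On the inverse image of $X_\lambda$, the minor $\Delta_j(g)$ is a unit times $\pi^{|\lambda|_j}$, and it divides all minors of its size. Thus $u^\pm\in U^\pm(\B)$.
\end{proof}

\begin{proposition}\label{VZ}
With $\beta$ as in \eqref{beta}, $\RG_c(V,\Fp)\simeq\RG_c(Z_n(\beta),\Fp)$.
\end{proposition}

\begin{proof}
Stratify $V$ by the inverse images $V_\nu$ of the orbits $LU^-\pi^\nu G_0/G_0$. Finitely many of them are nonempty. On $V_\nu$ we can write $g=xg_0$, with $x$ lower triangular with diagonal $\pi^\nu$ and $g_0\in G(W(R))$. Since $\B/\pi^e=W(R)/\pi^e$, we may take $x$ to have entries in $\B[1/\pi]$, and then $g_0\in G(\B)$.

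The pair $(x,g_0)$ is unique up to moving an element of $U^-(\B)$ from one factor to the other, and $\Delta_j(g_0)=\pi^{-|\nu|_j}\Delta_j(g)$. So $V_\nu$ is a bundle over $Z_n\big((|\lambda|_j-|\nu|_j)_j\big)$ with fiber the analytification of $Y_\nu$. Its structure group $U^-(\B)$ also acts on the projective closure of $Y_\nu$. By Lemmas \ref{semi} and \ref{fib}, $\RG_c(V_\nu,\Fp)=0$ for $\nu\neq\mu$, while $V_\mu=Z_n(\beta)$.
\end{proof}

\section{The Depth Estimate}\label{S:depth}

The space $V$ is not algebraic. In this section we exhaust it by open subspaces which are quotients of tubes in schemes of bases, and to these we apply (P1)--(P3). Put
\[
\tau=\tau_m=\operatorname{diag}(1,\pi^m,\dots,\pi^{(n-1)m}),\qquad \kappa=\lambda+2m(0,1,\dots,n-1).
\]
The Gauss factors of $\tau g\tau$ are $\tau u^-\tau^{-1}$, $\tau t\tau$ and $\tau^{-1}u^+\tau$. The off-diagonal entries of the two outer factors are those of $u^\pm$ multiplied by $\pi^{m|i-j|}$.

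Call a unipotent triangular matrix \emph{small} if its off-diagonal entries lie in $\fm[1/A]$ for some distinguished $A$. Call a coset modulo $U^\pm(\B)$ small if it locally contains a small matrix. We shall twice use the following remark.
\begin{equation}\label{small}
\parbox{0.82\textwidth}{If the off-diagonal entries of $u$ lie in $A^{-1}\fm+A^n\B$, then the left and right cosets of $u$ are small.}
\end{equation}
Indeed $u\equiv u_0$ modulo $A^n\B$ for a small $u_0$ whose inverse has entries in $A^{1-n}\B$. So $uu_0^{-1}$ and $u_0^{-1}u$ have entries in $\B$.

Let $V_m\subset V$ be the subsheaf on which the cosets of $\tau u^-\tau^{-1}$ and $\tau^{-1}u^+\tau$ are small, for normalized $g$.

\begin{lemma}\label{exh}
The $V_m$ form an increasing sequence of open subspaces with union $V$.
\end{lemma}

\begin{proof}
The sequence is clearly increasing. It exhausts $V$ by \eqref{small} and Lemma \ref{reg}(2), applied to $Q^{n+1}$.

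It remains to see that the small cosets are open in the two towers of Section \ref{S:bases}. The small matrices form a group. By Lemma \ref{reg}(1), an entry of a small matrix which lies in $Q^{-a}\B$ lies in $Q^{-a}\fm$. So at each stage of the tower the small cosets form, over the small cosets of the preceding stage, a torsor under the subgroup $Q^{-a}\fm/\fm$ of $Q^{-a}\B/\B$. After ordering the points of $Q$, this inclusion is a successive extension of the open inclusions $R^{\sharp\circ\circ}\subset R^\sharp$.
\end{proof}

Let $\mathcal B$ be the affine scheme of matrices $h\in M_n(W)$ such that $\det h$ has valuation $|\kappa|_n$ and, for each $j$, the digit of index $|\kappa|_j$ of $\Delta_j(h)$ is invertible. It is an open subscheme of the scheme of bases of the lattices in $\mathbb L_{|\kappa|_n}$. Let $\mathcal Z\subset\mathcal B$ be the closed subscheme on which all $j\times j$ minors are divisible by $\pi^{|\kappa|_j}$, for every $j$. It is defined by finitely many equations, and
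\[
\mathcal Z=U^-(W)\,\pi^\kappa B(W)
\]
is open in $G_0\pi^\kappa G_0$. Let $\Theta$ be the tube of $\mathcal Z$ in $\mathcal B$. Thus $\Theta(R)$ is the set of $h\in\mathcal B(R^\circ)$ whose reduction modulo $R^{\circ\circ}$ lies in $\mathcal Z$.

Let $\Sigma^-$ be the scheme of lower unipotent matrices whose $(i,j)$ entry has no nonzero digit of index $\ge m(i-j)$, and let $\Sigma^+$ be its transpose. These are affine spaces of dimension $r=m\sum_{i<j}(j-i)$. Induction on the distance from the diagonal gives unique factorizations
\begin{equation}\label{fact}
U^-(\B)=\Sigma^-(R)\cdot\tau U^-(\B)\tau^{-1},\qquad B(\B)=\tau^{-1}B(\B)\tau\cdot\Sigma^+(R).
\end{equation}
Let $\cT(R)$ be the set of $(a,h,b)\in\Sigma^-(R)\times\Theta(R)\times\Sigma^+(R)$ for which the matrix $g$ defined by
\[
h=a\,\tau g\tau\,b
\]
gives a point of $X_\mu$. Then $g$ has entries in $\B$. Since $\Delta_j(h)$ is distinguished of degree $|\kappa|_j$, the minor $\Delta_j(g)$ is distinguished of degree $|\lambda|_j$. So $(a,h,b)\mapsto g$ defines a map $q:\cT\to V$.

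The compact group $\mathcal H=U^-(\B^+)\times B(\B^+)$ acts on $\cT$. It multiplies $h$ on the two sides, and it moves $a$ and $b$ by means of \eqref{fact}. The map $q$ is invariant.

\begin{lemma}\label{tors}
The map $q$ makes $\cT$ an $\mathcal H$-torsor over $V_m$.
\end{lemma}

\begin{proof}
Let $(a,h,b)\in\cT(R)$, and put $A=\prod_j\Delta_j(h)$ and $M=(n+1)\deg A$. After acting by $\mathcal H$, we may assume that $h\equiv\pi^\kappa$ modulo $\fm+\pi^M\B^+$. The nonprincipal minors of $h$ then lie in $\fm+A^{n+1}\B^+$ by Lemma \ref{reg}(2). By \eqref{small} the Gauss factors of $h$ have small cosets, so $q$ maps into $V_m$.

Conversely, let $g$ be a normalized point of $V_m$. Locally there are $u\in U^-(\B)$ and $u'\in U^+(\B)$ such that $h=u\tau g\tau u'$ has small unipotent Gauss factors. The entries of $h$ lie in $\B$ and in $\B^+[1/A]$ for some distinguished $A$, hence in $\B^+$. Modulo $R^{\circ\circ}$ the small factors become $1$ and the middle factor becomes $\pi^\kappa$ times an invertible diagonal matrix. So $h\in\Theta(R)$. Applying \eqref{fact} to $u$ and $u'$ gives a point of $\cT$ above the class of $g$.

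Finally, suppose that $(a,h,b)$ and $(a',h',b')$ have the same image. Locally $h'=uhu'$ with $u\in U^-(\B)$ and $u'\in B(\B)$. By uniqueness of the Gauss decomposition, $u$, $u'$ and their inverses have entries in $\B^+[1/A]$, where $A=\prod_j\Delta_j(h)\Delta_j(h')$. By Lemma \ref{reg}(1), $(u,u')\in\mathcal H$. This element is unique, and by \eqref{fact} it carries the first triple to the second.
\end{proof}

\begin{theorem}\label{depth}
Let $\cF$ be an equivariant constructible complex in $\pD^{\ge0}(X_\mu)$. Then $\RG_c(V,\cF)\in D^{\ge-d_\lambda}$.
\end{theorem}

\begin{proof}
The map $q$ is proper and surjective onto $V_m$, and its \v Cech nerve has terms $\cT\times\mathcal H^i$. By Lemma \ref{exh} and descent, it suffices to prove the estimate on each $\cT\times\mathcal H^i$.

Take $M$ large and consider
\[
\rho:\Sigma^-\times LG/G_M\times\Sigma^+\to LG/G_0,\qquad
(a,h,b)\mapsto\tau^{-1}a^{-1}hb^{-1}\tau^{-1}.
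\]
For fixed $a$ and $b$, this is an isomorphism onto $LG/\tau G_M\tau^{-1}$ followed by the projection. Hence $\rho$ is a locally trivial bundle with smooth fibers of dimension $f=2r+Mn^2$.

Let $H_M$ be the group scheme $(U^-\times B)(W/\pi^M)$, put $\delta=i\dim H_M$, and let
\[
Y_M=\Sigma^-\times\mathcal B/G_M\times\Sigma^+\times H_M^i .
\]
The intersection of $\rho^{-1}(X_\mu)$ with $\Sigma^-\times\mathcal B/G_M\times\Sigma^+$ is open in the former and closed in the latter. By (P1), the pullback of $\cF$, extended by zero, lies in $\pD^{\ge f+\delta}(Y_M)$.

For a positive integer $l$, pull it back once more along the map $Y_M\times\mathbb G_m\to Y_M$ which multiplies the coordinates of $a$ and $b$ by $s^{-l}$, where $s$ is the coordinate on $\mathbb G_m$. Then extend by zero across $s=0$. By (P1) and (P2) we obtain a complex
\[
\mathcal G_M\in\pD^{\ge f+\delta+1}(Y_M\times\mathbb A^1).
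\]
Let $C_M\subset Y_M\times\mathbb A^1$ be the closed subscheme where $h\in\mathcal Z$, $a=b=1$ and $s=0$. Since $d_\kappa=d_\lambda+2r$, we have
\[
\dim C_M=d_\kappa+Mn^2+\delta=d_\lambda+f+\delta .
\]
By (P3), $\RG_{C_M}(\mathcal G_M)\in D^{\ge1-d_\lambda}$.

Now apply Lemma \ref{tube} to the affine scheme $\varprojlim Y_M$. It identifies $\varinjlim_M\RG_{C_M}(\mathcal G_M)[1]$ with the compactly supported cohomology of $\cF$ on the open part of $\cT\times\mathcal H^i$ where the coordinates of $a$ and $b$ lie in $s^{-l}R^{\circ\circ}$. This therefore lies in $D^{\ge-d_\lambda}$. These open parts exhaust $\cT\times\mathcal H^i$ as $l$ grows.
\end{proof}

\section{Unimodular Bases}\label{S:strata}

We now bound the cohomology of $Z_n(\beta)$. Given a decomposition $\beta=\sum m_\gamma\gamma$ into roots, choose an ordered set $I_\gamma$ with $m_\gamma$ elements for each $\gamma$, and put $I=\coprod I_\gamma$. Write $(\xi_i)_{i\in I}$ for a point of $\Y^I$.

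\begin{lemma}\label{tower}
The space $Z_n(\beta)$ has a finite filtration by closed subspaces whose strata $S$ are indexed by the decompositions $\beta=\sum m_\gamma\gamma$. Each $S$ maps to $\prod_\gamma\Div^{m_\gamma}$. Its base change $S_0\to\Y^I$ is a tower to which each $i\in I_\gamma$ contributes the following steps, and there are no others:
\begin{enumerate}
\item $|\gamma|-1$ lines at $\xi_i$;
\item one line at $\xi_i$ with a closed subspace removed, this subspace being a section over the open set where $\xi_i\ne\xi_{i'}$ for all $i'<i$ in $I_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the space $Z_1$ being a point. The coset $gB(\B)$ is the flag of direct summands $E_j\subset\B^n$ spanned by the first $j$ columns.

For $j\le n-1$, consider the $j\times j$ minors of the first $j$ columns which do not involve the last row. Let $P_j$ be their greatest common divisor at a geometric point. It divides $\Delta_j$. The space of divisors of degree $a$ dividing all these minors is proper over $Z_n(\beta)$. Its image, the locus $\deg P_j\ge a$, is therefore closed. Over the locus $\deg P_j=a$ it is bijective on geometric points, hence an isomorphism. So we may stratify by the degrees $r_j=\deg P_j$, and on each stratum the $P_j$ are families of divisors.

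The quotients of these minors by $P_j$ generate the unit ideal. They are the Pl\"ucker coordinates of a flag of direct summands $E'_j\subset\B^{n-1}$. This flag is a point of $Z_{n-1}((\beta_j-r_j)_j)$, where $r_{n-1}=\beta_{n-1}$.

We describe the fibers of this map. Away from the zeros of $P_{n-1}$, the module $E_{n-1}$ is the graph of a linear form $v$ on $\B^{n-1}$, and
\[
E_j=\{(x,v(x)):x\in E'_j,\ v(x)\in\B\}.
\]
The last row of $U^-(\B)$ changes $v$ by an arbitrary form with values in $\B$. In a basis adapted to the flag $E'$, let $v$ have coordinates $v_1,\dots,v_{n-1}$. The Pl\"ucker coordinates of the graph over $E_j'$ are, up to sign, $1,v_1,\dots,v_j$ and zeros. So the conditions on $v$ are exactly
\[
\B+v(E'_j)=P_j^{-1}\B,\qquad 1\le j\le n-1 .
\]
In particular $P_{j-1}$ divides $P_j$, where $P_0=1$. We attach the divisor $P_j/P_{j-1}$ to the root with support $[j,n-1]$. Then $(r_j)$ is the sum of these roots with multiplicities $r_j-r_{j-1}$.

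Suppose that the divisors and the restriction of $v$ to $E'_{j-1}$ have been chosen. To extend $v$ to $E'_j$ modulo $\B$, we first choose a generator of the invertible $\B/(P_j/P_{j-1})$-module
\[
L=\Hom(E'_j/E'_{j-1},\,P_j^{-1}\B/P_{j-1}^{-1}\B).
\]
We then choose a lift, and the lifts form a torsor under $\Hom(E'_j/E'_{j-1},P_{j-1}^{-1}\B/\B)$.

After ordering the points, the second choice gives one line for each point of $P_{j-1}$. A point attached to the root $\gamma$ with support $[a,n-1]$ occurs in this way for $j=a+1,\dots,n-1$, that is, $|\gamma|-1$ times. These are the steps (1).

For the first choice write $P_j/P_{j-1}=\xi_1\cdots\xi_m$. The lifts of a generator of $L/\xi_1\cdots\xi_{i-1}$ to $L/\xi_1\cdots\xi_i$ form a line at $\xi_i$. A lift is a generator when it does not vanish at $\xi_i$. This is automatic where $\xi_i$ equals an earlier point, and elsewhere it excludes exactly one lift. These are the steps (2).
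\end{proof}

Let $\Y_\eta\subset\Y$ be the open subspace where the untilt has characteristic zero. Its complement is the point $\xi=\pi$, a copy of $\Spd K$. Put $\cE(0)=\Fp$. For $t>0$ let $\cE(t)$ be the extension by zero of the Tate twist $\Fp(-t)$ from $\Y_\eta$. Then $\cE(t)\otimes\cE(t')=\cE(t+t')$.

\begin{definition}
Let $c$ be the degree of the extension of $\breve F$ generated by the $p$th roots of unity. An integer is \emph{critical} if it is a positive multiple of $c$. A decomposition $\beta=\sum m_\gamma\gamma$ is \emph{critical} if $m_\gamma(|\gamma|-1)$ is critical whenever $m_\gamma>0$.
\end{definition}

In particular no simple root occurs in a critical decomposition.

\begin{lemma}\label{base}
Let $\Xi$ be a graph without loops on a finite set $I$, and let $t_i\ge0$ for $i\in I$. Let $\Omega_\Xi\subset\Y^I$ be the open subspace where $\xi_i\ne\xi_{i'}$ for every edge $ii'$. Then
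\[
\RG_c\big(\Omega_\Xi,\boxtimes_i\cE(t_i)\big)\in D^{\ge|I|}.
\]
This complex lies in $D^{\ge|I|+1}$ if $\Xi$ has a connected component on which $\sum t_i$ is not critical.
\end{lemma}

\begin{proof}
We may discard repeated edges. Suppose that $\Xi$ has an edge. Let $\Xi'$ be obtained by deleting it, and $\Xi''$ by contracting it and adding the two numbers $t_i$. Then $\Omega_{\Xi''}$ is closed in $\Omega_{\Xi'}$ with complement $\Omega_\Xi$, and $\Xi''$ has one vertex fewer. A sum of critical integers is critical, so the extra hypothesis passes to both graphs. By excision and induction we may assume that there are no edges.

Let $F_\infty$ be the completed Lubin--Tate extension of $\breve F$. It contains the $p$th roots of unity. Let $\Gamma=\mathcal O_F^\times$ be its Galois group and $\chi$ the mod $p$ cyclotomic character, which has order $c$. The tilt of $\mathcal O_{F_\infty}$ is $k[[z^{1/p^\infty}]]$. So we have a proper map $f:D\to\Y$ from the perfectoid open unit disc. It is a $\Gamma$-torsor over $\Y_\eta$ and an isomorphism over the point $\xi=\pi$.

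Let $\mathcal C_t$ be the complex of continuous cochains of $\Gamma$ with values in $\chi^{-t}\otimes f_*\Fp$. Its terms are direct sums of copies of $f_*\Fp$, in degrees $\geq0$. Over $\Y_\eta$ it is a resolution of $\Fp(-t)$. At $\xi=\pi$ its stalk is $\RG(\Gamma,\chi^{-t})$.

The cone of $\cE(t)\to\mathcal C_t$ is thus supported at $\xi=\pi$. It is $\RG(\Gamma,\chi^{-t})$ for $t>0$, and $\tau^{\ge1}\RG(\Gamma,\Fp)$ for $t=0$. Hence $\cE(t)$ is an extension of $\mathcal C_t$ by a complex supported at $\xi=\pi$ in degrees $\ge1$. This complex is in degrees $\ge2$ if $t$ is not critical.

Take the external product of these extensions. Consider the piece in which the factor $\mathcal C_{t_i}$ is chosen for exactly $e$ of the indices. If $e\ge1$, then $\RG_c(D^e,\Fp)\in D^{\ge e+1}$ by Corollary \ref{disc}. So the piece has cohomology in degrees at least $e+1+(|I|-e)=|I|+1$. If $e=0$, it has cohomology in degrees at least $|I|$ plus the number of noncritical $t_i$.
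\end{proof}

\begin{theorem}\label{van}
If $\beta$ has no critical decomposition, then $H^i_c(Z_n(\beta),\Fp)=0$ for $i\le2|\beta|$.
\end{theorem}

\begin{proof}
It suffices to prove this for each stratum $S$ of Lemma \ref{tower}. By descent along the proper surjection $S_0\to S$, it suffices to prove it for each term $S_e$ of the \v Cech nerve.

A point of $S_e$ is a point of $S_0$ together with $e$ further orderings of the same divisors. Each further ordering is $(\xi_{w(i)})_i$ for a unique shortest $w\in\prod_\gamma\operatorname{Aut}(I_\gamma)$. A permutation $w$ is the shortest one exactly when $\xi_{w(i)}\ne\xi_{w(i')}$ for all of its inversions $i,i'$. The loci where the sum of the lengths of the $e$ permutations is at most a given number are closed, being finite unions of graphs of permutations. So $S_e$ is stratified by spaces $S_0\times_{\Y^I}\Omega_\Xi$, where each edge of $\Xi$ lies within one of the sets $I_\gamma$.

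We compute the cohomology of such a space from the top of the tower down. By Lemma \ref{fib}, a line at $\xi_i$ tensors the coefficients with $\cE(1)[-2]$ in the $i$th variable. By excision, a step of type (2) yields an extension of two terms. One is the term given by the whole line. The other is the term given by the removed section: it shifts by $[-1]$ and joins $i$ to all earlier elements of $I_\gamma$ in the graph.

Let $J\subset I$ be the set of indices at which the section is chosen. The corresponding piece is
\[
\RG_c\big(\Omega_{\Xi_J},\boxtimes_i\cE(t_i)\big)\big[-(2|\beta|-|J|)\big],
\]
where, for $i\in I_\gamma$, we have $t_i=|\gamma|-1$ if $i\in J$ and $t_i=|\gamma|$ otherwise. By Lemma \ref{base} it lies in degrees at least $2|\beta|+|I|-|J|$. This exceeds $2|\beta|$ unless $J=I$.

If $J=I$, the components of $\Xi_J$ are the nonempty sets $I_\gamma$, and the sum of the $t_i$ over $I_\gamma$ is $m_\gamma(|\gamma|-1)$. One of these sums is not critical. So Lemma \ref{base} gains one more degree.
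\end{proof}

\section{The Main Theorem}\label{S:main}

The support of $\cK_\mu$ is closed and $G_0$-stable. Its irreducible components are therefore Schubert varieties $X_\lambda$, with $\lambda\neq\mu$.

\begin{theorem}\label{crit}
Let $X_\lambda$ be an irreducible component of the locus where $X_\mu$ is not $\varphi$-rational. Then the vector $\beta$ of \eqref{beta} has a critical decomposition. In particular it is a sum of roots none of which is simple.
\end{theorem}

\begin{proof}
Suppose not, and form the space $V$ for $\lambda$ and $\mu$. By Proposition \ref{VZ} and Theorem \ref{van},
\[
\RG_c(V,\Fp[d_\mu])\in D^{\ge2|\beta|+1-d_\mu}=D^{\ge1-d_\lambda}.
\]
By Theorem \ref{depth}, $\RG_c(V,\IC_\mu)[-1]$ also lies in $D^{\ge1-d_\lambda}$. The triangle \eqref{tri} now gives
\begin{equation}\label{contra}
\RG_c(V,\cK_\mu)\in D^{\ge1-d_\lambda}.
\end{equation}

Since $X_\lambda$ is a component of the support of $\cK_\mu$, Lemma \ref{point} shows that the pullback of $\cK_\mu$ to $V$ is supported at the single point $\pi^\lambda$. Writing $\cK$ for the stalk of $\cK_\mu$ at $\pi^\lambda$, we get
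\[
\RG_c(V,\cK_\mu)=\cK\otimes\RG(\Spd K,\Fp).
\]
By equivariance, the stalk of $\cK_\mu$ at the generic point of $X_\lambda$ is also isomorphic to $\cK$. So $\cK$ is not zero, and it lies in $D^{\le-d_\lambda}$ because $\cK_\mu\in\pD^{\le0}$. As $H^0(\Spd K,\Fp)=\Fp$, this contradicts \eqref{contra}.
\end{proof}

\begin{theorem}[\textbf{Main Theorem}]\label{main}
For every finite extension $F$ of $\mathbb Q_p$ and all $n$ and $N$, the lattice variety $\mathbb L_N$ is $\varphi$-rational. Equivalently, the shifted constant sheaf $\Fp[(n-1)N]$ is its intersection complex.
\end{theorem}

\begin{proof}
Let $\mu=(0,\dots,0,N)$, and let $X_\lambda$ be a proper Schubert subvariety of $X_\mu$. Then $n\ge2$ and $\lambda_{n-1}>0$. With the convention $\beta_0=0$, we have
\[
\beta_{n-1}-\beta_{n-2}=\lambda_{n-1}>0 .
\]
But a root which is not simple and whose support contains $n-1$ also contains $n-2$ in its support. So every sum of such roots satisfies $\beta_{n-1}\le\beta_{n-2}$. By Theorem \ref{crit}, $X_\lambda$ is not a component of the support of $\cK_\mu$. Hence $\cK_\mu=0$.
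\end{proof}

\begin{corollary}
Every $k$-scheme of finite type whose perfection is $\mathbb L_N$ has $F$-nilpotent local rings.
\end{corollary}

\begin{proof}
A perfection is $\varphi$-rational exactly when the scheme is $F$-nilpotent \cite[\S2]{CL}.
\end{proof}

\begin{corollary}
For every $n$ and every coweight $\mu$, the locus where $X_\mu$ is not $\varphi$-rational has codimension at least $2(c+1)$. If $F/\mathbb Q_p$ is unramified, it has codimension at least $2p$.
\end{corollary}

\begin{proof}
If $\gamma$ occurs in a critical decomposition of $\beta$, then
\[
|\beta|\ge m_\gamma(|\gamma|-1)+m_\gamma\ge c+1 .
\]
The codimension of $X_\lambda$ is $2|\beta|$. For unramified $F$ we have $c=p-1$.
\end{proof}

\section{Comparison to the Function Field Case}\label{S:comp}

If $F$ is replaced by a local function field, every untilt has characteristic $p$ and $\Y$ is itself the open disc. The sheaves $\cE(t)$ then vanish for $t>0$. A stratum involving a root which is not simple has no cohomology at all, and the argument recovers the $\varphi$-rationality of every $X_\mu$, which is known from \cite{Ca}.

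In mixed characteristic the affine line over an untilt usually has a nonzero $H^2_c$, and the critical strata really do contribute. Take $n=3$, $\beta=(1,1)$ and $c=1$. Let $S$ be the stratum on which $\beta$ is a single root. By the proof of Theorem \ref{van},
\[
H^4_c(S,\Fp)=H^1_c(\Y_\eta,\Fp).
\]
The right side is $\Fp$, by excision of the point $\xi=\pi$ and Lemma \ref{base}. So the estimate for the individual strata cannot be improved.

To prove the conjecture for all spherical Schubert varieties of $\GL_n$, it would be enough to show that classes of this kind never extend from the critical strata to $Z_n(\beta)$. We have not shown this. For the lattice varieties the question does not arise, because they have no critical strata.

\appendix
\section{Cohomology with Compact Supports}

By a \emph{space} we mean a small v-sheaf over $\Spd K$ whose value on $\operatorname{Spa}(R,R^+)$ depends only on $R$. Open and closed subspaces are always spaces in this sense. Geometric points take values in algebraically closed fields. A space is \emph{compact}, and a map is \emph{proper}, if it is quasicompact and quasiseparated. A space is \emph{locally compact} if it is a filtered union of open subspaces, each contained in a compact closed subspace.

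A proper map which is surjective on geometric points is a v-cover, and one which is bijective on them is an isomorphism \cite[\S12]{Sc}. Our complexes are bounded below, and their cohomology sheaves are \'etale and constant along generizations. Their cohomology on compact spaces commutes with filtered colimits of sheaves and with cofiltered limits of spaces \cite[\S14]{Sc}. None of this requires $p$ to be invertible in the coefficients.

For locally compact $X$, put $\RG_c(X,\cF)=\varinjlim\RG_C(X,\cF)$, where $C$ runs over the compact closed subspaces. The following properties are then formal, as for locally compact Hausdorff spaces.
\begin{enumerate}
\item An open subspace and its closed complement give an excision triangle.
\item $\RG_c$ takes increasing open unions to colimits.
\item If $f:X'\to X$ is proper, then $\RG_c(X',-)=\RG_c(X,Rf_*-)$. If $f$ is also surjective, with \v Cech nerve $X'_\bullet$, there is a spectral sequence $H^a_c(X'_e,\cF)\Rightarrow H_c^{a+e}(X,\cF)$.
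\end{enumerate}

\begin{lemma}\label{fib}
Let $f:X'\to X$ be a map of locally compact spaces.
\begin{enumerate}
\item If $f$ is a line at $\xi:X\to\Y$, then
\[
\RG_c(X',f^*\cF)=\RG_c(X,\cF\otimes\xi^*\cE(1))[-2].
\]
\item Let $Y$ be a $k$-scheme with $\RG_c(Y,\Fp)=0$. Suppose that $f$ is locally the product with the analytification of $Y$, and that the transition maps extend to a projective closure of $Y$. Then $\RG_c(X',\Fp)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $f$ factors as an open immersion $j$ followed by a proper map $\bar f$. In the first case $\bar f$ is a $\mathbb P^1$-bundle over the untilt. The stalks of $R\bar f_*j_!$ are the cohomology of the geometric fibers, by continuity. The proper comparison theorem \cite[Theorem 3.7.2]{Hu}, which holds for all torsion sheaves, identifies these stalks with algebraic cohomology with compact supports. This proves (2).

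For (1), the first Chern class of the section at infinity defines, over the locus of characteristic zero, a map $\Fp(-1)[-2]\to R\bar f_*\Fp$. Together with the unit it gives
\[
\cF\oplus\big(\cF\otimes\xi^*\cE(1)\big)[-2]\longrightarrow R\bar f_*\bar f^*\cF .
\]
This is an isomorphism on stalks, since $H^2(\mathbb P^1,\Fp)$ is $\Fp(-1)$ in characteristic zero and vanishes in characteristic $p$. Now excise the section at infinity.
\end{proof}

Let $Y=\Spec P$ be an affine $k$-scheme, and let $C\subset Y$ be defined by finitely many equations $f_i$. The space $Y^\circ:R\mapsto Y(R^\circ)$ is compact. The \emph{tube} of $C$ is the open subspace $]C[$ on which the $f_i$ are topologically nilpotent. A complex on $Y\times\mathbb G_m$ pulls back to $Y^\circ$, the second coordinate being sent to $s\in K$. Let $j:Y\times\mathbb G_m\to Y\times\mathbb A^1$ be the inclusion.

\begin{lemma}\label{tube}
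For a constructible complex $\mathcal G$ on $Y\times\mathbb G_m$,
\[
\RG_c(\,]C[\,,\mathcal G)=\RG_{C\times0}(Y\times\mathbb A^1,j_!\mathcal G)[1].
\]
\end{lemma}

\begin{proof}
Both sides commute with cofiltered limits in $Y$, so we may assume that $Y$ is perfectly of finite type. Let $i:Y\times0\to Y\times\mathbb A^1$ be the inclusion. For each affine open $U\subset Y$, Huber's comparison theorem for torsion sheaves \cite[\S3.2 and Theorem 3.5.13]{Hu} gives
\[
\RG(U^\circ,\mathcal G)=\RG(U,i^*Rj_*\mathcal G).
\]
The complement of $]C[$ in $Y^\circ$ is the union of the closed subspaces $U_i^\circ$, where $U_i$ is the open set $f_i\ne0$. Excision and the Mayer--Vietoris sequence give
\[
\RG_c(\,]C[\,,\mathcal G)=\RG_C(Y,i^*Rj_*\mathcal G).
\]
Finally $i^*Rj_*=i^!j_![1]$.
\end{proof}

\begin{corollary}\label{disc}
Let $D$ be the perfectoid open unit disc over $K$. For $e\ge1$ we have $\RG_c(D^e,\Fp)\in D^{\ge e+1}$.
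\end{corollary}

\begin{proof}
The space $D^e$ is the tube of the origin in $\mathbb A^e$, with coordinates $z_1,\dots,z_e$. Let $\mathcal J$ be the ideal sheaf on $\mathbb A^{e+1}$ generated by the $p$-power roots of $s$. There is an exact sequence
\[
0\to j_!\Fp\to\mathcal J\xrightarrow{\varphi-1}\mathcal J\to0 .
\]
The cohomology of $\mathcal J$ with support at the origin is concentrated in degree $e+1$. It has as basis the monomials $s^{-a}z_1^{-b_1}\cdots z_e^{-b_e}$, with exponents in $\mathbb Z[1/p]$ satisfying $a\ge0$ and $b_i>0$. Frobenius multiplies $b_1$ by $p$, so $\varphi-1$ is injective. Hence the cohomology of $j_!\Fp$ with support at the origin begins in degree $e+2$, and Lemma \ref{tube} applies.
\end{proof}

\end{document}
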